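\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Self-repulsion at multiple points]{Self-repulsion at the multiple points of operator semistable L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51, 60G17, 60J55, 82D60}
\keywords{Multiple points, polymer measure, intersection local time, renormalization, operator semistable process}

\begin{document}

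\begin{abstract}
Let $X$ be a symmetric operator semistable L\'evy process whose L\'evy density is comparable to a radial one, and let $k\geq3$. We construct the polymer measure which penalizes the $k$-fold self-intersections of $X$, for every positive coupling constant and in the whole range where $X$ has $k$-multiple points. This measure is equivalent to the law of $X$ if $X$ has $(2k-1)$-multiple points, and is singular otherwise.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec1}

Let $X=\{X(t),t\in\RR_+\}$ be a L\'evy process in $\RR^d$ and let $M_k$ be the set of its {\it $k$-multiple points}, that is, of the points visited at $k$ distinct times. The study of the existence and size of $M_k$ began with Brownian motion \cite{DEK} and continued with stable and more general L\'evy processes \cite{E,FS,LRS,T}. Symmetric operator semistable processes were treated by Luks and Xiao \cite{LX}. One of the main reasons for the interest in multiple points is that they carry the interaction in models of polymers and of Euclidean fields. The aim of this paper is to construct this interaction whenever the multiple points exist. In other words, we give a meaning to the {\it polymer measure}
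\begin{equation}\label{eq:formal}
\frac1Z\exp\Big(-\frac{g}{k!}\int_{[0,1]^k}\prod_{l=2}^k\delta_0\big(X(t_l)-X(t_1)\big)\,dt_1\cdots dt_k\Big)\,\PP ,
\end{equation}
where $g>0$ and $\PP$ is the law of $X$ on the Skorokhod space $D([0,1],\RR^d)$.

For Brownian motion and $k=2$ this is the model of Edwards \cite{Ed}. It was constructed in the plane by Varadhan \cite{V}. In $\RR^3$, where it is singular with respect to $\PP$, it was constructed by Westwater \cite{W1,W2} and Bolthausen \cite{Bo}. We refer to \cite{AKLN} for the history and to \cite{BCR} for stable processes. The case $k=3$ describes a polymer near its theta point \cite{Dup}, and has been studied rigorously on $\ZZ^3$ and on the complete graph \cite{BLS,BS}. For general $k$ the integral in \eqref{eq:formal} was renormalized by Dynkin \cite{Dy} for planar Brownian motion, and by Rosen \cite{R} for planar $\alpha$-stable processes with $(2k-1)(2-\alpha)<2$. Rosen's condition says that $M_{2k-1}\neq\emptyset$, which is much stronger than $M_k\ne\emptyset$. Moreover, for $k\geq3$ the renormalization adds divergent {\it attractive} interactions of lower order, so that the positivity which underlies the theory for $k=2$ is lost. We know of no earlier construction of \eqref{eq:formal} with $k\ge3$ in a case where it is singular, nor of one covering all of Rosen's range.

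We now describe the setting. Let $X$ be symmetric and operator semistable with exponent $B$, so that $\{X(ct)\}$ and $\{c^BX(t)\}$ have the same law for some $c>1$; see \cite{MS}. Let $1/\alpha_1,\dots,1/\alpha_d$ be the real parts of the eigenvalues of $B$, and put
$$
\theta:=\tr B=\alpha_1^{-1}+\dots+\alpha_d^{-1},\qquad \kappa_m:=m-(m-1)\theta .
$$
Let $\rho$ be the radial part in the polar coordinates associated with $B$. It is an even continuous function, positive outside the origin, with $\rho(t^Bx)=t\rho(x)$ for $t>0$. We assume throughout that
\begin{equation}\tag{R}\label{R}
X\text{ has no Gaussian part and has a L\'evy density comparable to }\rho(x)^{-\theta-1}.
\end{equation}
This holds for the isotropic $\alpha$-stable processes with $\alpha<2$, where $\theta=d/\alpha$. Every matrix $B$ with all $\alpha_l\in(0,2)$, diagonalizable or not, is the exponent of a process satisfying \eqref{R}. Under \eqref{R} we have (see Section~\ref{sec2})
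\begin{equation}\label{eq:mult}
M_m\neq\emptyset\ \text{ a.s.}\iff\kappa_m>0 .
\end{equation}
If $\theta<1$, then $X$ has a continuous local time and \eqref{eq:formal} needs no renormalization. We therefore assume $\theta\geq1$.

A {\it mollifier} is a bounded even probability density $\varphi$ supported in $\{\rho\leq1\}$. Put
$$
\varphi_\eps(x):=\eps^{-\theta}\varphi(\eps^{-B}x),\qquad \ell_\eps(z):=\int_0^1\varphi_\eps(z-X(t))\,dt .
$$
Our first theorem constructs the polymer measure.

\begin{theorem}\label{th:exist}
Let $k\geq3$ and suppose that $X$ has $k$-multiple points, that is, $\kappa_k>0$. For every $g>0$ and every mollifier $\varphi$ there are real numbers $a_1(\eps),\dots,a_{k-1}(\eps)$ such that, with
$$
H_\eps:=\frac{g}{k!}\int_{\RR^d}\ell_\eps(z)^k\,dz+\sum_{m=1}^{k-1}\frac{a_m(\eps)}{m!}\int_{\RR^d}\ell_\eps(z)^m\,dz,
$$
the measures $e^{-H_\eps}\PP$ converge weakly, as $\eps\to0$, to a finite nonzero measure $\nu_g$ on $D([0,1],\RR^d)$ which does not depend on $\varphi$. Furthermore, there is a constant $C$ such that for all $n$ and all $t_1,\dots,t_n\in[0,1]$,
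\begin{equation}\label{eq:fdd}
\nu_g\big((X(t_1),\dots,X(t_n))\in\cdot\,\big)\leq C^n\,\PP\big((X(t_1),\dots,X(t_n))\in\cdot\,\big).
\end{equation}
\end{theorem}

The counterterm $a_m(\eps)$ is a polynomial in $g$ of degree at most $\kappa_m/\kappa_k$, given by the recursion in Proposition~\ref{pr:counter}. Let $Q_g$ be the normalization of $\nu_g$, and let $Q_0:=\PP$. Our second theorem shows that the interaction survives in the limit, and decides when it has a density. Note that $\kappa_{2k-1}=2\kappa_k-1$.

\begin{theorem}\label{th:dich}
Under the assumptions of Theorem~\ref{th:exist}, the measures $Q_g$, $g\geq0$, are pairwise distinct. Moreover:
\begin{itemize}
\item If $X$ has $(2k-1)$-multiple points, then $Q_g$ is equivalent to $\PP$, and $e^{-H_\eps}$ stays bounded in $L^p(\PP)$ as $\eps\to0$ for every $p<\infty$.
\item If $X$ has no $(2k-1)$-multiple points, then the measures $Q_g$, $g\geq0$, are pairwise singular.
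\end{itemize}
\end{theorem}

For example, the three-body polymer measure of the isotropic $\alpha$-stable process in the plane exists for $4/3<\alpha<2$, and it is singular exactly when $\alpha\leq8/5$.

The proof integrates out the path one time scale after another. Several of its ingredients come from field theory. Cumulant expansions truncated at a fixed order were used for ultraviolet stability in \cite{Be}. The induction which selects the counterterms follows Polchinski \cite{P}; see \cite{Du,DGR} for its use throughout a subcritical regime. The comparison with an auxiliary measure built from an approximate effective interaction is in the spirit of \cite{BG,GM}. The main new step is the treatment of regions which the path visits unusually often. There we replace the truncated interaction by the infimal convolution \eqref{eq:U}, and show that its exponential is a supermartingale up to summable errors. No convergent expansion and no restriction on $g$ are needed.

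Some questions remain open. Condition \eqref{R} excludes Gaussian components and processes with independent coordinates, and it would be interesting to remove it. We also do not know whether the formula of \cite{LX} for the Hausdorff dimension of $M_k$ remains valid under the singular measures $Q_g$, or what happens as $g\to\infty$.

The rest of the paper is arranged as follows. Section~\ref{sec2} contains estimates for bridges. In Section~\ref{sec3} we choose the counterterms, and in Section~\ref{sec4} we prove the stability estimate. Theorems~\ref{th:exist} and~\ref{th:dich} are proved in Sections~\ref{sec5} and~\ref{sec6}.

\section{Preliminaries}\label{sec2}

We write $\kappa:=\kappa_k$, so that $0<\kappa\le1$. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may change from line to line. They never depend on $\eps$, nor on the levels and configurations introduced below.

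For each $t>0$ the symmetric L\'evy process $t^{-B}X(t\,\cdot)$ satisfies \eqref{R} with the same constants as $X$. Our estimates depend on $X$ only through $B$, $\rho$ and these constants, so we may change the unit of time. We refer to this as {\it scaling}.

The set $\{\rho\le t\}$ is compact, its volume is proportional to $t^\theta$, and $\rho(x+y)\lesssim\rho(x)+\rho(y)$. Put
$$
w_t(x):=t\,(t+\rho(x))^{-\theta-1}\asymp t^{-\theta}\wedge t\rho(x)^{-\theta-1},\qquad w:=w_1 .
$$
The integral of $w_t$ is finite and independent of $t$. For each fixed $n$ we have
\begin{gather}
w_t(x+u)\asymp w_t(x)\quad\text{if }\rho(u)\lesssim t,\label{eq:slow}\\
\min_{l\le n}w_{t_l}(x_l)\lesssim w_{t_1+\dots+t_n}(x_1+\dots+x_n),\label{eq:3P}\\
\int\prod_{l=1}^n w(z-x_l)\,dz\lesssim\sum_{l=1}^n\prod_{l'\neq l}w(x_l-x_{l'}).\label{eq:star}
\end{gather}
For \eqref{eq:3P}, consider the largest $t_l$ and the largest $\rho(x_l)$. For \eqref{eq:star}, note that $\rho(x_l-x_{l'})\lesssim\rho(z-x_{l'})$ on the set where $l$ minimizes $\rho(z-x_l)$.

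\begin{lemma}\label{lem:dens}
The density $p_t$ of $X(t)$ satisfies $p_t\asymp w_t$ and
$$|(u\cdot\nabla)^np_t|\lesssim\|t^{-B}u\|^n\,w_t,\qquad n=1,2,\quad u\in\RR^d.$$
\end{lemma}

\begin{proof}
By scaling we take $t=1$. The characteristic exponent of $X$ is comparable to the homogeneous function $\int(1-\cos\langle\xi,x\rangle)\rho(x)^{-\theta-1}dx$, and so grows at least like a power of $\|\xi\|$. The same is true for the exponent of the part of $X$ formed by the jumps with $\rho\le1$, and all derivatives of this exponent grow at most polynomially. Hence that part has at time $1$ a Schwartz density $q$, with uniformly bounded seminorms. If $f$ is the restriction of the L\'evy density to $\{\rho>1\}$, then
$$p_1=e^{-\int f}\sum_{l\ge0}q*f^{*l}/l!.$$
The upper bounds follow from $f\lesssim w$ and $w*w\lesssim w$. The lower bound follows from the term $l=2$, since $f*f\gtrsim w$.
\end{proof}

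A L\'evy process with a strictly positive resolvent density $u=\int_0^\infty e^{-t}p_t\,dt$ has $m$-multiple points if and only if $u^m$ is integrable near the origin \cite{E,FS,LRS}. By Lemma~\ref{lem:dens}, near the origin $u\asymp\rho^{1-\theta}$ if $\theta>1$, and $u\asymp\log(1/\rho)$ if $\theta=1$. This gives \eqref{eq:mult}; see also Remark~\ref{rem:jordan}.

Fix a large integer $L$ and put $h_j:=L^{-j}$. The choice of $L$ depends only on $X$ and $k$; it is specified in \eqref{eq:L} and in the proof of Lemma~\ref{lem:test}. A {\it link of level $j$} is a pair $e=(x,y)$ of points of $\RR^d$, called its endpoints. We attach to it the bridge $Y_e$ of $X$ from $x$ to $y$ of duration $h_j$. A {\it configuration} is a finite labelled family of links of one level. The links need not form a path, and their bridges are independent. For $i\ge j$, the {\it descendants} of $e$ at level $i$ are the links
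$$\big(Y_e(nh_i),Y_e((n+1)h_i)\big),\qquad 0\le n<L^{i-j}.$$
Those at level $j+1$ are its {\it children}, and $A'$ denotes the configuration of all children of the links of $A$. Given $A'$, the pieces of the bridges are independent bridges over the links of $A'$.

The {\it cells} of level $j$ are the sets $h_j^B(z+[0,1)^d)$, $z\in\ZZ^d$. The {\it load} $D_j(A)$ is the largest number of links of $A$ which have an endpoint in one cell. Put
$$
\omega_j(x):=\Big(1+\frac{\rho(x)}{h_j}\Big)^{-\theta-1}=h_j^\theta w_{h_j}(x),\qquad
\tau_j(e_1,\dots,e_m):=\sum_{\mathcal T}\prod_{\{l,l'\}\in \mathcal T}\max\omega_j(z-z').
$$
Here $\mathcal T$ runs over the trees on $\{1,\dots,m\}$, and the maximum is over the endpoints $z$ of $e_l$ and $z'$ of $e_{l'}$. For $m=1$ we have $\tau_j=1$. Since $w$ is integrable, summing successively over the leaves of $\mathcal T$ gives
\begin{equation}\label{eq:treesum}
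\sum_{e_2\in A_2,\dots,e_m\in A_m}\tau_j(e_1,e_2,\dots,e_m)\lesssim D_j(A_2)\cdots D_j(A_m).
\end{equation}

We shall estimate integrals indexed by finite graphs. Some vertices are fixed points of $\RR^d$ and the others are integrated over $\RR^d$. Each line carries a nonnegative function of the difference of its ends, and the integrand is the product of these functions. For a function or measure $f\ge0$ let $|f|_1$ be the least number such that $f$ gives mass at most $|f|_1w(z)$ to $z+[0,1)^d$ for all $z\in\ZZ^d$. For a function let $|f|_\infty:=\sup f/w$. If $t,\eps\le1$, then
$$
|w_t|_1+|\varphi_\eps|_1+|\delta_0|_1\lesssim1,\qquad |w_t|_\infty\le t^{-\theta}.
$$

\begin{lemma}\label{lem:graph}
{\rm(a)} Choose a forest in the graph which contains all integrated vertices and has exactly one fixed vertex in each component. Its lines may carry measures. Then the integral is at most
$$C\prod_{\text{\rm forest}}|f|_1\prod_{\text{\rm other lines}}|f|_\infty$$
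times the integral in which every line carries $w$.

{\rm(b)} Suppose that every line carries $w$ and that the fixed vertices are the endpoints of $e_1,\dots,e_m$. If the graph is connected once the two endpoints of each link are identified, then the integral is at most $C\tau_0(e_1,\dots,e_m)$.
\end{lemma}

\begin{proof}
(a) Bound each line outside the forest by $|f|_\infty w$, and use the differences along the forest as variables. By \eqref{eq:slow}, the product of the factors $w$ changes by a bounded factor when each variable moves in a unit cube. Now sum over the cubes.

(b) Integrate out the vertices one at a time by \eqref{eq:star}, which preserves connectedness. At the end use $w\le1$ to discard all lines outside a spanning tree.
\end{proof}

For a link $e$ of level $j$ and $0<\eps\le h_j$ define
$$
\lambda_e(z):=\int_0^{h_j}\varphi_\eps(z-Y_e(s))\,ds,\qquad
K^\eps_{m,j}(e_1,\dots,e_m):=\int\prod_{l=1}^m\EE\lambda_{e_l}(z)\,dz .
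$$
We define $K^0_{m,j}$ in the same way, with $\EE\lambda_e$ replaced by the density of the mean occupation measure of $Y_e$.

\begin{lemma}\label{lem:bridge}
{\rm(a)} Let $z_1,\dots,z_n$ be positions at deterministic times of bridges over the links $e_1,\dots,e_m$ of level $j$. Several independent bridges over one link are allowed. Let $\Gamma$ be a graph on $\{1,\dots,n\}$ whose lines connect the $m$ links. Then, uniformly in the times,
$$\EE\prod_{\{l,l'\}\in\Gamma}\omega_j(z_l-z_{l'})\lesssim\tau_j(e_1,\dots,e_m).$$

{\rm(b)} Let $\kappa_m>0$ and $0\le\eps\le h_j$. Then $K^\eps_{m,j}\le Ch_j^{\kappa_m}\tau_j$. If some cell contains an endpoint of each $e_l$, then $K^\eps_{m,j}(e_1,\dots,e_m)\ge ch_j^{\kappa_m}$. The constants do not depend on $L$ or $\varphi$.
\end{lemma}

\begin{proof}
By scaling let $j=0$. The joint density of a bridge from $x$ to $y$ at several times is a product of transition densities divided by $p_1(y-x)$. By \eqref{eq:3P} it is bounded by a constant times a sum of products of functions $w_t$, in each of which one factor of the chain is omitted. The remaining factors form a forest rooted at $x$ and $y$. Thus (a) follows from Lemma~\ref{lem:graph}.

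In particular, the mean occupation density of the bridge at $z$ is at most a constant times $\int_0^1(w_s(z-x)+w_s(z-y))\,ds$. Insert this in $K^\eps_{m,0}$. Apply Lemma~\ref{lem:graph} with the forest formed by the $m$ lines $\varphi_\eps$ (or $\delta_0$) and the line $w_s$ with the smallest $s$. We get
$$
K^\eps_{m,0}\lesssim\tau_0\int_0^1\Big(\int_s^1t^{-\theta}dt\Big)^{m-1}ds,
$$
and the integral is finite because $(m-1)(\theta-1)=1-\kappa_m<1$. Finally, for $1/3\le s\le2/3$ the density of $Y_e(s)$ is bounded below within any fixed distance of either endpoint, by Lemma~\ref{lem:dens} and \eqref{eq:slow}. This gives the lower bound.
\end{proof}

\section{Choice of the counterterms}\label{sec3}

An {\it $m$-kernel of level $j$} is a measurable symmetric function $F$ of $m$ links such that
$$\|F\|_j:=\sup|F|/\tau_j<\infty,$$
and which is unchanged when all endpoints are translated by one vector or replaced by their negatives. For an $m$-kernel $F$ of level $i\geq j$ and links $e_l$ of level $j$, put
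$$
T_{j,i}F(e_1,\dots,e_m):=\EE\sum F(e_1',\dots,e_m'),
$$
where $e_l'$ runs over the descendants of $e_l$ at level $i$. Put also, with $x_1=0$,
$$
\pi_i(F):=h_i^{-m}\int F\big((x_1,y_1),\dots,(x_m,y_m)\big)\prod_{l=1}^mp_{h_i}(y_l-x_l)\,dy_1\,dx_2\,dy_2\cdots dx_m\,dy_m .
$$
The definitions give $T_{j,i}T_{i,i'}=T_{j,i'}$. For $\kappa_m>0$ and $0\le\eps\le h_i$ they also give
\begin{equation}\label{eq:pi}
T_{j,i}K^\eps_{m,i}=K^\eps_{m,j},\qquad\pi_i(K^\eps_{m,i})=1,\qquad|\pi_i(F)|\lesssim h_i^{-\kappa_m}\|F\|_i .
\end{equation}
The next result says that $K^\eps_{m,i}$ is the only direction in which $T_{j,i}$ grows exponentially.

\begin{proposition}\label{pr:local}
Let $F$ be an $m$-kernel of level $i\ge j$. If $\kappa_m\le0$ or $\pi_i(F)=0$, then
$$\|T_{j,i}F\|_j\lesssim(1+i-j)^m\|F\|_i.$$
\end{proposition}

\begin{proof}
We may assume that $j=0$, $h:=h_i<1$ and $\|F\|_i=1$. Let $e_l=(x_l,y_l)$. Consider the descendants $e_l'=(x_l',y_l')$ which start at given times $s_l$, and put $t_l:=1-h-s_l$. Their contribution to $T_{0,i}F$ is $I=\int f\,\Phi$, where $p_0=\delta_0$ and
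$$
f:=F(e_1',\dots,e_m')\prod_lp_h(y_l'-x_l'),\qquad
\Phi:=\prod_l\frac{p_{s_l}(x_l'-x_l)\,p_{t_l}(y_l-y_l')}{p_1(y_l-x_l)}.
$$
We have
\begin{equation}\label{eq:f}
|f|\lesssim h^{(m-1)\theta}\sum_{\mathcal T}\prod_{v\in \mathcal T}w_h(v).
\end{equation}
Here $\mathcal T$ runs over the trees on the $2m$ points $x_l',y_l'$ which contain all lines $\{x_l',y_l'\}$, and $v$ runs over the differences along the lines of $\mathcal T$. Put $\sigma_l:=h+\min(s_l,t_l)$ and $\sigma:=\min_l\sigma_l$. We claim that
\begin{equation}\label{eq:I}
|I|\lesssim h^{(m-1)\theta}\sigma^\theta\prod_l\sigma_l^{-\theta}\;\tau_0(e_1,\dots,e_m).
\end{equation}
After inserting \eqref{eq:f}, we may replace each $p_s$ in the numerator of $\Phi$ by $Cw_{s+h}$; for $s=0$ this follows from \eqref{eq:slow}. For each $l$, one of the two resulting lines has time $\sigma_l$ and the other has time at least $1/2$. Apply Lemma~\ref{lem:graph}(a) with the forest formed by $\mathcal T$ and one line of time $\sigma$. This produces the prefactor in \eqref{eq:I}, and all lines now carry $w$. By \eqref{eq:3P}, the denominator $p_1(y_l-x_l)$ cancels one of the three lines of the chain $x_l,x_l',y_l',y_l$. This chain is a cycle when $x_l$ and $y_l$ are identified, so the graph stays connected. Lemma~\ref{lem:graph}(b) gives \eqref{eq:I}.

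Suppose now that $\pi_i(F)=0$. We show that \eqref{eq:I} holds with an additional factor $h/\sigma$. We may assume $\sigma\geq2h$, so that all $s_l,t_l\ge\sigma/2$. Let $z=x_1'$, and let $u$ list the positions of the other $2m-1$ points relative to $z$. Then $f$ is an even function of $u$ with integral zero. Hence
$$
I=\frac12\iint f(u)\,\big[\Phi(z,u)+\Phi(z,-u)-2\Phi(z,0)\big]\,du\,dz .
$$
Let $\psi(v):=1\wedge\|\sigma^{-B}v\|^2$. For each tree $\mathcal T$, the absolute value of the bracket is at most
$$
C\sum_{v\in \mathcal T}\psi(v)\,\big[\Phi(z,u)+\Phi(z,-u)+\Phi(z,0)\big].
$$
This is obvious if some $\psi(v)=1$. Otherwise it follows from Taylor's formula, Lemma~\ref{lem:dens} and \eqref{eq:slow}, since $\|(\sigma/s)^B\|\lesssim1$ for $s\ge\sigma/2$. Furthermore,
$$
\int\psi w_h\le\frac h\sigma\int(1\wedge\|v\|^2)\rho(v)^{-\theta-1}dv\lesssim\frac h\sigma,
$$
and $w_h\lesssim hw$ outside a fixed neighbourhood of the origin. Thus $|\psi w_h|_1\lesssim h/\sigma$, and the proof of \eqref{eq:I} gives the additional factor for the terms with $\Phi(z,\pm u)$. In the term with $\Phi(z,0)$, integration in $u$ gives $Ch^{(m-1)\theta}h/\sigma$. What remains is the same graph integral with $\delta_0$ on the lines of $\mathcal T$, and it is estimated as before.

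Finally we sum over the times $s_l$. Each $\sigma_l/h$ takes each integer value in $[1,1/h]$ at most twice. The sum of the prefactors in \eqref{eq:I} over all choices with $\sigma=nh$ is therefore at most
$$
C\Big(\sum_{n\le n'\le 1/h}(n')^{-\theta}\Big)^{m-1}\lesssim n^{\kappa_m-1}(1+|\log h|)^{m-1}.
$$
If $\kappa_m\le0$, then $n^{\kappa_m-1}\le1/n$. If $\pi_i(F)=0$, we have the additional factor $1/n$, and $\kappa_m\le1$. In both cases summation over $n\le1/h$ completes the proof.
\end{proof}

A {\it functional} of level $j$ and degree $q$ is a function of configurations of the form
$$V(A)=\sum_{E\subset A,\ 1\le|E|\le q}V_{|E|}(E),$$
where $V_m$ is an $m$-kernel of level $j$. We put $\|V\|_j:=\max_m\|V_m\|_j$. Define $N=N(\eps)$ by $h_{N+1}<\eps\le h_N$. For a configuration $A$ of level $j\le N$, put
$$
\ell_A:=\sum_{e\in A}\lambda_e,\qquad I_m(A):=\frac1{m!}\int\ell_A(z)^m\,dz .
$$

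\begin{lemma}\label{lem:cum}
Let $V^1,\dots,V^n$ be functionals of level $j+1$ and degrees $q_1,\dots,q_n$. The joint cumulant of $V^1(A'),\dots,V^n(A')$ is a functional of $A$ of level $j$ and degree $1+\sum_l(q_l-1)$, with norm at most $C\prod_l\|V^l\|_{j+1}$. The joint cumulant of $I_{q_1}(A),\dots,I_{q_n}(A)$, for $A$ of level $N$, is a functional of the same degree with norm at most $C\prod_lh_N^{\kappa_{q_l}}$.
\end{lemma}

\begin{proof}
Expand the cumulant by multilinearity. In each term, the $l$-th argument depends on the bridges over a set $E_l\subset A$ with $|E_l|\le q_l$. By independence the term vanishes unless the sets $E_l$ are connected through their overlaps. In that case their union $E$ has at most $1+\sum_l(q_l-1)$ elements. We define the kernel at $E$ as the sum of the boundedly many terms with this union. It has the required invariances.

A cumulant is a linear combination of products of moments, and each such product is a single expectation over independent copies of the bridges. Since $\omega_{j+1}\le\omega_j$, Lemma~\ref{lem:bridge}(a) gives the first bound. For the second, write $I_q$ as a sum of integrals over $q$ times in $[0,h_N]$, and use
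$$
\int\prod_{l=1}^q\varphi_\eps(z-z_l)\,dz\lesssim h_N^{-(q-1)\theta}\prod_{l=2}^q\omega_N(z_l-z_1).\qedhere
$$
\end{proof}

Given numbers $a_m^{(n)}$, put $H^{(n)}:=\sum_{m=1}^ka_m^{(n)}I_m$. For $A$ of level $j\le N$ we define $V_j^{(n)}(A)$ by the following identity of formal power series in $g$:
\begin{equation}\label{eq:series}
\sum_{n\ge1}g^nV^{(n)}_j(A)=-\log\EE\exp\Big(-\sum_{n\ge1}g^nH^{(n)}(A)\Big).
\end{equation}
For $j<N$, conditioning on $A'$ shows that \eqref{eq:series} also holds with $V^{(n)}_{j+1}(A')$ in place of $H^{(n)}(A)$. By Lemma~\ref{lem:cum}, $V_j^{(n)}$ is a functional of degree $1+n(k-1)$. Denote its kernels by $V^{(n)}_{m,j}$.

\begin{proposition}\label{pr:counter}
The numbers $a_m^{(n)}=a_m^{(n)}(\eps,\varphi)$ can be chosen so that $a_k^{(1)}=1$, $a_m^{(n)}=0$ whenever $n\kappa>\kappa_m$, and the following hold for every $n$.
\begin{enumerate}
\item[(a)] $V^{(1)}_{k,j}=K^\eps_{k,j}$.
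\item[(b)] $\|V_j^{(n)}\|_j\le C(1+j)^Ch_j^{n\kappa}$ for $j\le N$, and $|a_m^{(n)}|\le C(1+N)^Ch_N^{n\kappa-\kappa_m}$.
\item[(c)] For fixed $j$, $V^{(n)}_j$ converges in norm as $\eps\to0$, and the limit does not depend on $\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\kappa_m>0$, then \eqref{eq:pi}, Lemma~\ref{lem:bridge}(b) and Proposition~\ref{pr:local} give
\begin{equation}\label{eq:Kconv}
\|K^\eps_{m,j}-K^0_{m,j}\|_j=\|T_{j,N}(K^\eps_{m,N}-K^0_{m,N})\|_j\lesssim(1+N)^mh_N^{\kappa_m}\longrightarrow0 .
\end{equation}
We use induction on increasing $n$ and, for fixed $n$, on decreasing $m\le1+n(k-1)$. The first case is $(n,m)=(1,k)$. Here $a_k^{(1)}=1$ gives (a), and the bound and the convergence follow from Lemma~\ref{lem:bridge}(b) and \eqref{eq:Kconv}.

Consider a later pair $(n,m)$. Write $a=a_m^{(n)}$, with $a=0$ if $m>k$. The cumulant expansion of \eqref{eq:series} gives
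$$
V^{(n)}_{m,N}=aK^\eps_{m,N}+R_N,\qquad V^{(n)}_{m,i}=T_{i,i+1}V^{(n)}_{m,i+1}+R_i\quad(i<N).
$$
For $i<N$, the kernel $R_i$ collects two kinds of terms. The first are expectations of the kernels $V^{(n)}_{m',i+1}$ with $m'>m$, evaluated at $m'$ children of $m$ links. The second are cumulants of $V_{i+1}^{(n_1)},\dots,V_{i+1}^{(n_p)}$ with $p\ge2$ and $n_1+\dots+n_p=n$. The kernel $R_N$ is formed in the same way from $a^{(n)}_{m'}I_{m'}$ and the $H^{(n_l)}$. All these objects have already been treated. By Lemma~\ref{lem:cum},
$$\|R_i\|_i\le C(1+i)^Ch_i^{n\kappa},\qquad i\le N,$$
and for fixed $i$ the kernel $R_i$ converges as $\eps\to0$ to a limit independent of $\varphi$.

If $\kappa_m\le0$, then $m>k$ and $V^{(n)}_{m,j}=\sum_{i=j}^NT_{j,i}R_i$. The assertions follow from Proposition~\ref{pr:local} and dominated convergence. If $\kappa_m>0$, put $r_i:=\pi_i(R_i)$, so that $|r_i|\le C(1+i)^Ch_i^{n\kappa-\kappa_m}$. Then
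$$
V^{(n)}_{m,j}=\Big(a+\sum_{i=j}^Nr_i\Big)K^\eps_{m,j}+\sum_{i=j}^NT_{j,i}\big(R_i-r_iK^\eps_{m,i}\big).
$$
Proposition~\ref{pr:local} applies to each term of the last sum, which therefore has the required bound and limit. We choose
$$
a:=0\quad\text{if }n\kappa>\kappa_m,\qquad a:=-\sum_{i=0}^Nr_i\quad\text{if }n\kappa\le\kappa_m .
$$
The first case includes all $m\ge k$, because then $n\ge2$. The coefficient of $K^\eps_{m,j}$ equals $\sum_{i=j}^Nr_i$ in the first case and $-\sum_{i<j}r_i$ in the second. In both cases it is bounded by $C(1+j)^Ch_j^{n\kappa-\kappa_m}$ and has a limit independent of $\varphi$. The bound on $a$ follows from that on $r_i$.
\end{proof}

\section{Stability at high density}\label{sec4}

Fix $g>0$ and define the counterterms of Theorem~\ref{th:exist} by the finite sums $a_m(\eps):=\sum_ng^na_m^{(n)}$. Thus $a_k(\eps)=g$. Fix an integer $n_0\ge8/\kappa$ and put
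$$V_j:=\sum_{n\le n_0}g^nV_j^{(n)}.$$
Choose $\delta>0$ with $(k-1)\delta<\kappa/2$. If $\kappa>1/2$, require also $(k-1)\delta<\kappa-1/2$. Put
$$
b_j:=h_j^{-\delta},\qquad\Lambda_j:=h_j^\kappa b_j^{k-1}\le h_j^{\kappa/2}.
$$
From now on $j_0\le j\le N$, where $j_0$ is large and independent of $\eps$. The symbols $o$ and $O$ refer to $j\to\infty$, uniformly in $\eps$ and in the configurations. A quantity is {\it negligible}, and is denoted by $\cN$, if it is $O(h_j^p)$ for every $p$.

For a link $e$ and a configuration $A$ of level $j$, let
$$J_j(e,A):=\sum_{E\subset A,\ |E|=k-1}K^\eps_{k,j}(e,E).$$
By \eqref{eq:treesum} and Lemma~\ref{lem:bridge}(b), there are constants $c_0\le1\le C_0$, independent of $L$, $\varphi$ and $g$, such that
\begin{equation}\label{eq:Jup}
\sum_{e_2\in A_2,\dots,e_k\in A_k}K^\eps_{k,j}(e,e_2,\dots,e_k)\le C_0h_j^\kappa D_j(A_2)\cdots D_j(A_k),
\end{equation}
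and such that
\begin{equation}\label{eq:Jlow}
J_j(e,A)\ge c_0\Lambda_j
\end{equation}
whenever some cell contains an endpoint of $e$ and endpoints of $\lfloor b_j\rfloor$ links of $A$. We take $C_0$ large enough to serve in \eqref{eq:mean} as well. Put
$$c_1:=2^{-k-2}c_0,\qquad\gamma:=5C_0(1+\log L),\qquad\beta:=2\gamma L^{-\delta}.$$
Then $\beta b_{j+1}=2\gamma b_j$. Our first requirement on $L$ is
\begin{equation}\label{eq:L}
4C_0\beta\le c_1 .
\end{equation}

Let $D_j(A)\le b_j$ and $e\notin A$. Proposition~\ref{pr:counter} and \eqref{eq:treesum} give
\begin{equation}\label{eq:order}
\sum_{E\subset A}\big|V^{(n)}_{|E|+1,j}(e,E)\big|\le j^C\Lambda_j^n,\qquad n\le n_0 .
\end{equation}
The terms with $n=1$ and $|E|<k-1$ contribute only $j^C\Lambda_j/b_j$. Hence
\begin{equation}\label{eq:chem}
V_j(A\cup\{e\})-V_j(A)=gJ_j(e,A)+o(\Lambda_j).
\end{equation}
We use $V_j$ only for configurations of load at most $b_j$. In an arbitrary configuration $S$ we allow links to be discarded at the price $\eta_j:=c_1g\Lambda_j$ each, and define
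\begin{equation}\label{eq:U}
U_j(S):=\min\big\{V_j(A)+\eta_j|S\setminus A|\ :\ A\subset S,\ D_j(A)\le b_j\big\}.
\end{equation}

\begin{lemma}\label{lem:U}
{\rm(a)} For all $S$ and $e$ we have $|U_j(S\cup\{e\})-U_j(S)|\le C\Lambda_j$.

{\rm(b)} If $A\subset S$ and $D_j(A)\le\beta b_j$, then $U_j(A)=V_j(A)$ and
$$U_j(S)\ge V_j(A)+\sum_{e\in S\setminus A}\big(gJ_j(e,A)-o(\Lambda_j)\big).$$
\end{lemma}

\begin{proof}
(a) Discarding $e$ gives $U_j(S\cup\{e\})\le U_j(S)+\eta_j$. For the opposite bound, remove $e$ from a minimizer for $S\cup\{e\}$ if it is present, and use \eqref{eq:chem} and \eqref{eq:Jup}.

(b) By \eqref{eq:Jup} and \eqref{eq:L}, $gJ_j(e,A)\le\eta_j/4$ for every link $e$. Let $A^*$ be a minimizer for $S$, and put $A_0:=A\cap A^*$ and $r:=|A\setminus A^*|$. Adding links to $A_0$ one at a time, and using \eqref{eq:chem} and the monotonicity of $J_j(e,\cdot)$, we get
$$
V_j(A)\le V_j(A_0)+\frac{r\eta_j}2,\qquad
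V_j(A^*)\ge V_j(A_0)+\sum_{e\in A^*\setminus A}\big(gJ_j(e,A_0)-o(\Lambda_j)\big).
$$
Every term of $J_j(e,A)-J_j(e,A_0)$ contains a link of $A\setminus A^*$. We fix this link and sum over the others, including $e$, by \eqref{eq:Jup}. Since $k\ge3$, we obtain
$$
g\sum_{e\in A^*\setminus A}\big(J_j(e,A)-J_j(e,A_0)\big)\le g\,r\,C_0h_j^\kappa\,b_j(\beta b_j)^{k-2}\le\frac{r\eta_j}4 .
$$
The price $r\eta_j$ paid for $A\setminus A^*$ covers both losses. Each link $e\in S\setminus(A\cup A^*)$ costs $\eta_j\ge gJ_j(e,A)$. This proves the inequality. For $S=A$ it gives $U_j(A)\ge V_j(A)$, and the reverse inequality is obvious.
\end{proof}

We next describe one step of the integration. To each link $e$ of level $j$ we attach a random variable $\xi_e$. To each configuration $A$ we attach a function $F_j(A)$ of $(\xi_e)_{e\in A}$ and an event $G_j(A)$. We also define a nonnegative function $\widehat K(e_1,\dots,e_k)$ of $\xi_{e_1},\dots,\xi_{e_k}$ whose mean is $K^\eps_{k,j}(e_1,\dots,e_k)$.

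For $j<N$, let $\xi_e$ be the list of children of $e$, and put
$$
F_j(A):=U_{j+1}(A'),\qquad G_j(A):=\{D_{j+1}(A')\le\gamma b_j\},\qquad\widehat K:=\sum K^\eps_{k,j+1}(e_1',\dots,e_k'),
$$
where $e_l'$ runs over the children of $e_l$.

For $j=N$, let $\xi_e:=Y_e$. Write $h=h_N$ and $W(u):=\sum_{m=1}^k a_m(\eps)u^m/m!$. For $u=vh^{1-\theta}\ge0$, Proposition~\ref{pr:counter}(b) gives
$$
h\,\Big|W'(u)-\frac{gu^{k-1}}{(k-1)!}\Big|\le N^Ch^\kappa(1+v)^{k-2},\qquad\text{while}\quad hu^{k-1}=h^\kappa v^{k-1}.
$$
Put $u_*:=\gamma'b_Nh^{1-\theta}$, where $\gamma'$ is the constant in Lemma~\ref{lem:load} below. Let $\overline W$ be the continuous function which equals $W$ on $[0,u_*]$ and has slope $gu_*^{k-1}/(2(k-1)!)$ on $[u_*,\infty)$. Then $\overline W\le W$, $h|\overline W'|\le C\Lambda_N$ and
\begin{equation}\label{eq:Wbar}
\overline W'(u)\ge\frac{g\,(u\wedge u_*)^{k-1}}{2(k-1)!}-\frac{o(\Lambda_N)}{h}.
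\end{equation}
We put
$$
F_N(A):=\int\overline W(\ell_A(z))\,dz,\qquad G_N(A):=\{\sup\ell_A\le u_*\},\qquad\widehat K:=\int\prod_{l=1}^k\lambda_{e_l}(z)\,dz .
$$

In both cases the following three properties hold.
\begin{enumerate}
\item[(P1)] $F_j(\emptyset)=0$ and $|F_j(A\cup\{e\})-F_j(A)|\le C\Lambda_j\le1/4$.
\item[(P2)] If $A\subset S$, then on $G_j(A)$,
$$F_j(S)-F_j(A)\ge\sum_{e\in S\setminus A}\Big(\frac g2\sum_{E\subset A,\ |E|=k-1}\widehat K(e,E)-o(\Lambda_j)\Big).$$
\item[(P3)] Write $g^nV^{(n)}_{j+1}(A')$ if $j<N$, and $g^nH^{(n)}(A)$ if $j=N$, as $\sum_{E\subset A}\Phi_{n,E}$, by grouping the terms according to the set $E$ of links of $A$ which they involve. The sets $E$ have bounded size and $|\Phi_{n,E}|\le1$. With $\bar\Lambda:=j^C\Lambda_j$, we have on $G_j(A)$, for all $S\subset A$ and $e\in A$,
$$F_j(S)=\sum_{n\le n_0}\sum_{E\subset S}\Phi_{n,E},\qquad\sum_{E\subset A,\ E\ni e}|\Phi_{n,E}|\le\bar\Lambda^n .$$
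\end{enumerate}
For $j<N$ they follow from Lemma~\ref{lem:U} and \eqref{eq:order}. For $j=N$ we use $\int\lambda_e=h$. Property (P1) follows from the bound on $|\overline W'|$, and (P2) from \eqref{eq:Wbar} and the expansion of $\ell_A^{k-1}$. Property (P3) follows from $|a_m^{(n)}|\int\lambda_e\ell_A^{m-1}\le N^Ch^{n\kappa}b_N^{m-1}$, which is valid on $G_N(A)$.

Let $\mu_S$ be the probability measure with density proportional to $e^{-F_j(S)}$ with respect to the product law of the variables $\xi_e$. Here $e$ may range over any configuration containing $S$, and $\mu_\emptyset$ is the product law itself. By (P1), changing one $\xi_e$ changes $F_j(S)$ by at most $C\Lambda_j\le1/2$. Hence the conditional density of $(\xi_e)_{e\in E}$ under $\mu_S$, given the other variables, takes values in
\begin{equation}\label{eq:tame}
\big[e^{-C|E|\Lambda_j},e^{C|E|\Lambda_j}\big]\subset\big[2^{-|E|},2^{|E|}\big].
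\end{equation}

\begin{lemma}\label{lem:load}
There is a constant $\gamma'$, depending only on $X$, $L$ and $\varphi$, with the following property. Let $D_j(A)\le b$, where $b\ge1$. Then the event $\{D_{j+1}(A')>\gamma b\}$ if $j<N$, and the event $\{\sup\ell_A>\gamma'bh_N^{1-\theta}\}$ if $j=N$, has probability at most $C|A|e^{-b/L}$ under every $\mu_S$.
\end{lemma}

\begin{proof}
Let $j<N$, let $\cC$ be a cell of level $j+1$, and fix $z\in\cC$. By \eqref{eq:3P} and the inequality $w_t\le t^{-\theta}\omega_j$ for $t\le h_j$, a link $e=(x,y)$ satisfies
$$
\PP\big(Y_e(nh_{j+1})\in\cC\big)\lesssim(1+n)^{-\theta}\omega_j(z-x)+(1+L-n)^{-\theta}\omega_j(z-y)
$$
for $0\le n\le L$, with a constant independent of $L$. Let $\chi_e\in[0,1]$ be the proportion of children of $e$ with an endpoint in $\cC$. Summing over $n$ and $e$, and using $\theta\ge1$, we get
\begin{equation}\label{eq:mean}
m_\cC:=\sum_{e\in A}\EE\chi_e\le\frac{C_0(1+\log L)\,b}{L}=:\bar m .
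\end{equation}
Also $\sum_\cC m_\cC\le2|A|$. Expanding the product below and using \eqref{eq:tame}, we find
$$\mu_S\big[e^{\sum\chi_e}\big]\le\mu_S\Big[\prod_{e\in A}(1+2\chi_e)\Big]\le e^{4m_\cC}.$$
Therefore
$$
\mu_S\Big(\sum_{e\in A}\chi_e>5\bar m\Big)\le\frac{e^{4m_\cC}-1}{e^{5\bar m}-1}\le\frac{m_\cC}{\bar m}\,e^{-\bar m}.
$$
Since $5L\bar m=\gamma b$, it remains to sum over $\cC$.

For $j=N$, let $\cC$ be a cell of level $N$ and let $\chi_e$ be the proportion of time which $Y_e$ spends in $\cC$. Then $m_\cC\le Cb$, by \eqref{eq:3P}, scaling and $|w_t|_1\lesssim1$. Moreover $\sup\ell_A\lesssim h_N^{1-\theta}\max_\cC\sum_e\chi_e$. The same argument applies.
\end{proof}

The next lemma shows that the truncated series is accurate when the load is at most $b_j$. Its proof is a finite-order form of the Kirkwood--Salsburg method of removing variables.

\begin{lemma}\label{lem:expand}
If $|A|\le L^j$ and $D_j(A)\le b_j$, then $-\log\EE e^{-F_j(A)}=V_j(A)+o(h_j^2)$.
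\end{lemma}

\begin{proof}
By Lemma~\ref{lem:load}, the complement of $G:=G_j(A)$ has negligible probability under every $\mu_S$. For $S\subset A$ put
$$
\Theta_t(S):=\sum_{n\le n_0}t^n\sum_{E\subset S}\Phi_{n,E},\qquad\langle f\rangle_S:=\frac{\EE[fe^{-\Theta_t(S)}]}{\EE[e^{-\Theta_t(S)}]} .
$$
We regard these as formal power series in $t$. Let $[\,\cdot\,]_r$ denote the sum of the coefficients of $t^0,\dots,t^{r-1}$. We claim that, for all fixed $r,p\ge0$,
\begin{equation}\label{eq:claim}
\mu_S[f]=\big[\langle f\rangle_S\big]_r+O\big(\bar\Lambda^r\,\EE|f|\big)+\cN,
\end{equation}
uniformly over $S\subset A$ and over functions $f$ of at most $p$ of the variables with $|f|\le1$.

For $r=0$ this follows from \eqref{eq:tame}. Let $r\ge1$, and suppose that the claim holds for all smaller $r$ and all $p$. Let $S_0$ be obtained from $S$ by removing at most $p$ links, including all those on which $f$ depends. Put $\Delta:=F_j(S)-F_j(S_0)$ and $\Delta_t:=\Theta_t(S)-\Theta_t(S_0)$. Then $|\Delta|\le p$, and
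\begin{equation}\label{eq:factor}
\mu_S[f]=\mu_{S_0}[fe^{-\Delta}]\;\mu_S[e^{\Delta}],\qquad
\langle f\rangle_S=\langle fe^{-\Delta_t}\rangle_{S_0}\,\langle e^{\Delta_t}\rangle_S .
\end{equation}
Write $e^{-\Delta_t}=1+\sum_{s\ge1}t^s\Pi_s$. By (P3), $\Pi_s$ is a sum of at most $C|A|^C$ functions. Each of them is bounded by $1$ and depends on a bounded number of variables, and on $G$ their absolute values add up to $O(\bar\Lambda^s)$. On $G$ we also have
$$e^{-\Delta}=1+\sum_{1\le s<r}\Pi_s+O(\bar\Lambda^r).$$
Under $\mu_{S_0}$ the variables in $f$ have their original law. Hence $\mu_{S_0}[f]=\langle f\rangle_{S_0}=\EE f$ and $\mu_{S_0}[|f|]=\EE|f|$. Applying \eqref{eq:claim}, with $r-s$ in place of $r$, to the summands of $f\Pi_s$, we obtain
\begin{equation}\label{eq:fac1}
\mu_{S_0}[fe^{-\Delta}]=\big[\langle fe^{-\Delta_t}\rangle_{S_0}\big]_r+O\big(\bar\Lambda^r\,\EE|f|\big)+\cN .
\end{equation}
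In the same way,
\begin{equation}\label{eq:fac2}
\mu_S[e^{\Delta}]=\big[\langle e^{\Delta_t}\rangle_S\big]_r+O(\bar\Lambda^r).
\end{equation}
Both estimates hold for all smaller $r$ as well. Taking differences, we see that for $s<r$ the coefficients of $t^s$ in these two series are $O(\bar\Lambda^s\EE|f|)+\cN$ and $O(\bar\Lambda^s)$. Multiplying \eqref{eq:fac1} by \eqref{eq:fac2} and using \eqref{eq:factor} now proves \eqref{eq:claim}.

Finally take $S_0=S\setminus\{e\}$ and $r=n_0+1$ in \eqref{eq:fac2}. The left-hand side is the ratio $\EE e^{-F_j(S_0)}/\EE e^{-F_j(S)}$. By \eqref{eq:series}, $[\log\langle e^{\Delta_t}\rangle_S]_{n_0+1}=V_j(S)-V_j(S_0)$. Taking logarithms and using the bounds on the coefficients, we get
$$
\log\EE e^{-F_j(S_0)}-\log\EE e^{-F_j(S)}=V_j(S)-V_j(S_0)+O(\bar\Lambda^{n_0+1}).
$$
Add the links of $A$ one at a time. The total error is $O(L^j\bar\Lambda^{n_0+1})=o(h_j^2)$, because $n_0\geq8/\kappa$.
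\end{proof}

We can now prove the main estimate. Its first part makes no assumption on the load.

\begin{proposition}\label{pr:step}
Let $j_0\le j\le N$ and $|S|\le L^j$. Then
$$\EE e^{-F_j(S)}\le\exp\big(-U_j(S)+h_j^2\big).$$
If $D_j(S)\le b_j$, then also
$$\EE\big[e^{-F_j(S)};G_j(S)\big]\ge\exp\big(-V_j(S)-h_j^2\big).$$
\end{proposition}

\begin{proof}
The second bound follows from Lemmas~\ref{lem:load} and~\ref{lem:expand}. For the first, let $A$ be a maximal subset of $S$ with $D_j(A)\le b_j$. By maximality, \eqref{eq:Jlow} holds for every $e\in S\setminus A$.

We integrate (P2) with respect to $\mu_S$. Both sides of (P2) are bounded by a power of $L^j$, so the complement of $G_j(A)$ makes a negligible contribution by Lemma~\ref{lem:load}. By \eqref{eq:tame}, $\mu_S[\widehat K]\ge2^{-k}K^\eps_{k,j}$. Since $2^{-k-1}gc_0\Lambda_j=2\eta_j$, it follows that
$$
\mu_S\big[F_j(S)-F_j(A)\big]\ge\sum_{e\in S\setminus A}\big(2^{-k-1}gJ_j(e,A)-o(\Lambda_j)\big)-\cN\ge\eta_j|S\setminus A|-\cN .
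$$
By Jensen's inequality and Lemma~\ref{lem:expand},
\begin{align*}
-\log\EE e^{-F_j(S)}&=-\log\EE e^{-F_j(A)}+\log\mu_S\big[e^{F_j(S)-F_j(A)}\big]\\
&\ge V_j(A)+\eta_j|S\setminus A|-h_j^2\ \ge\ U_j(S)-h_j^2 .\qedhere
\end{align*}
\end{proof}

\section{Existence of the polymer measure}\label{sec5}

Let $S_j$ be the configuration of the links $(X(nh_j),X((n+1)h_j))$, $0\le n<L^j$, and let $\cF_j$ be the $\sigma$-field which it generates. Given $\cF_j$, the path consists under $\PP$ of independent bridges over these links, and $S_j'=S_{j+1}$.

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Put $\nu^\eps:=e^{-H_\eps}\PP$ and $Z^\eps_j:=\EE[e^{-H_\eps}\,|\,\cF_j]$. We have $H_\eps\ge F_N(S_N)$, with equality on $G_N(S_N)$. For $j<N$, on $G_j(S_j)$ we have $F_j(S_j)=V_{j+1}(S_{j+1})$ and $D_{j+1}(S_{j+1})\le b_{j+1}$. Downward induction with Proposition~\ref{pr:step} therefore gives
$$\log Z_j^\eps\le-U_j(S_j)+2h_j^2,\qquad\log Z_j^\eps\ge-V_j(S_j)-2h_j^2\quad\text{if }D_j(S_j)\le b_j.$$
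Together with Lemma~\ref{lem:U}(b), this shows that
\begin{equation}\label{eq:Z}
|\log Z_j^\eps+V_j(S_j)|\le2h_j^2\qquad\text{on }\ \Omega_j:=\{D_j(S_j)\le\beta b_j\}.
\end{equation}

Define a probability measure $\widetilde Q^\eps$ by
\begin{equation}\label{eq:aux}
\frac{d\widetilde Q^\eps}{d\PP}:=\prod_{j=j_0}^N\frac{e^{-F_j(S_j)}}{\EE[e^{-F_j(S_j)}\,|\,\cF_j]} .
\end{equation}
Under $\widetilde Q^\eps$, given $\cF_j$, the variables $(\xi_e)_{e\in S_j}$ have law $\mu_{S_j}$. If we bound the denominators by Proposition~\ref{pr:step}, the product telescopes and is at least $\exp(U_{j_0}(S_{j_0})-F_N(S_N)-2h_{j_0}^2)$. Since $U_{j_0}(S_{j_0})$ is bounded, we get
\begin{equation}\label{eq:dom}
\nu^\eps\le C\widetilde Q^\eps .
\end{equation}

{\it Tightness.} Fix $t_1,\dots,t_n$. For each $t_l$ choose a nested sequence of time intervals, one of each level, which contain it. Let $E_j\subset S_j$ be the set of the corresponding links, so that $|E_j|\le n$. The variables $(\xi_e)_{e\in E_j}$ determine $E_{j+1}$ if $j<N$, and determine $X(t_1),\dots,X(t_n)$ if $j=N$. By \eqref{eq:tame}, their conditional law under $\widetilde Q^\eps$ given $\cF_j$ is at most $e^{Cn\Lambda_j}$ times their law under $\PP$, and the latter depends only on $E_j$. As $\sum_j\Lambda_j<\infty$, it follows from \eqref{eq:dom} that \eqref{eq:fdd} holds for $\nu^\eps$, uniformly in $\eps$.

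Extend the paths as constants after time $1$, and put $q_{s,t}:=1\wedge\|X(t)-X(s)\|$. Since $\EE q_{s,t}^2\lesssim t-s$ and the increments are independent under $\PP$, we obtain
$$
\nu^\eps[q_{s,t}^2]\lesssim t-s,\qquad\nu^\eps[q_{r,s}^2\,q_{s,t}^2]\lesssim(t-r)^2,\qquad r\le s\le t.
$$
The one-dimensional marginals are tight as well. By Chentsov's criterion \cite[Theorem~3.8.8]{EK}, the family $(\nu^\eps)$ is tight. The first bound also shows that no limit point has a fixed time of discontinuity.

{\it The load.} Let $i\ge j_0$. Trivially $D_i(S_i)\le L^i$. By Lemma~\ref{lem:load}, we have $D_j(S_j)\le L^i\gamma^{j-i}$ for all $i\le j\le N$, outside an event of $\widetilde Q^\eps$-probability at most
\begin{equation}\label{eq:loadprob}
C\sum_{j\ge i}L^j\exp(-L^{i-1}\gamma^{j-i}).
\end{equation}
This tends to zero as $i\to\infty$. Since $\gamma<L^\delta$, for fixed $i$ we have $L^i\gamma^{j-i}\le\beta b_j$ for all large $j$. Hence
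$$
\zeta_j:=\sup_{\eps:\,N(\eps)\ge j}\nu^\eps(\Omega_j^c)\longrightarrow0 .
$$
The same argument shows that, $\PP$-almost surely, $\Omega_j$ occurs for all large $j$.

{\it Convergence.} For fixed $j$, $V_j(S_j)$ is bounded and converges uniformly as $\eps\to0$, by Proposition~\ref{pr:counter}. Thus \eqref{eq:Z} and \eqref{eq:dom} give, for $j\ge i$,
$$
\limsup_{\eps,\eps'\to0}\EE|Z_i^\eps-Z_i^{\eps'}|\le\limsup_{\eps,\eps'\to0}\EE|Z_j^\eps-Z_j^{\eps'}|\le2\zeta_j+Ch_j^2 .
$$
Letting $j\to\infty$, we see that $\nu^\eps$ converges in total variation on each $\cF_i$. So all limit points agree on every $\cF_i$, and $\nu^\eps$ converges weakly to a finite measure $\nu_g$. The last display remains valid when $\eps$ and $\eps'$ are used with different mollifiers, so $\nu_g$ does not depend on $\varphi$. It is nonzero by \eqref{eq:Z}, since $\PP(\Omega_j)>0$ for large $j$. Finally, \eqref{eq:fdd} passes to the limit.
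\end{proof}

\section{Equivalence and singularity}\label{sec6}

In this section $V_j$, $U_j$, $F_j$ and $\widehat K$ denote the limits of these objects as $\eps\to0$, unless $\eps$ is mentioned. For fixed $j$ the convergence is uniform over configurations of bounded size. Hence the estimates proved for $j<N$ now hold for all $j\ge j_0$. In particular, \eqref{eq:Z} holds almost surely for the density $Z_j$ of $\nu_g$ on $\cF_j$.

The sequence $(S_j)$ generates the Borel $\sigma$-field of $D([0,1],\RR^d)$, so we may regard all measures as laws of this sequence. Let $\widetilde Q_g$ be the law under which $S_{j_0}$ is distributed as under $\PP$ and $S_{j+1}$ has conditional law $\mu_{S_j}$ given $\cF_j$. Then $\nu_g\le C\widetilde Q_g$ by \eqref{eq:dom}. By \eqref{eq:loadprob}, $\widetilde Q_g$-almost surely $\Omega_j$ occurs for all large $j$. For $g=0$ we put $V_j=F_j=0$ and $\widetilde Q_0=\PP$.

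We shall read off $g$ from the path by means of a statistic which is orthogonal to all interactions among fewer than $k$ links. A {\it group} $\mathbf e=(e_1,\dots,e_k)$ of level $j$ consists of the first $k$ children of a link of $S_{j-1}$. There are $L^{j-1}$ groups. A group is {\it short} if each of its links $(x,y)$ satisfies $\rho(y-x)\le h_j$. Let $\EE_l$ denote integration in $\xi_{e_l}$ with respect to the bridge law, let $\EE_{\mathbf e}:=\EE_1\cdots\EE_k$, and put
$$
f_{\mathbf e}:=h_j^{-\kappa}(1-\EE_1)\cdots(1-\EE_k)\widehat K(e_1,\dots,e_k),\qquad v_{\mathbf e}:=\EE_{\mathbf e}f_{\mathbf e}^2 .
$$
These functions are bounded, by Lemma~\ref{lem:bridge}(b), and they do not depend on $g$.

\begin{lemma}\label{lem:test}
{\rm(a)} If $L$ is large enough, then $v_{\mathbf e}\ge c>0$ for all short groups.

{\rm(b)} Fix $S_j$ and the variables $\xi_e$ with $e\notin\mathbf e$, and suppose that $(S_j\setminus\mathbf e)'$ has load at most $\gamma b_j$. Then $\Omega_{j+1}$ occurs whatever the remaining variables are, and
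$$
\EE_{\mathbf e}\big[f_{\mathbf e}V_{j+1}(S_{j+1})\big]=h_j^\kappa\big(gv_{\mathbf e}+o(1)\big),\qquad
\mu_{S_j}\big[f_{\mathbf e}\,\big|\,\xi_e,\ e\notin\mathbf e\big]=-h_j^\kappa\big(gv_{\mathbf e}+o(1)\big).
$$
\end{lemma}

\begin{proof}
(a) Scale so that $h_{j+1}=1$. The variable $\xi_{e_l}$ is given by $L-1$ interior points of a bridge. Choose cells $\cC_0,\dots,\cC_k$ of level $j+1$ at distances of order $R$ from each other and from the group. Let $\xi_l^0,\xi_l^1$ be independent copies of $\xi_{e_l}$. Consider the event that, for each $l$, all interior points of $\xi_l^0$ lie in $\cC_0$ and all those of $\xi_l^1$ lie in $\cC_l$. By Lemma~\ref{lem:dens}, its probability is at least $c(L,R)>0$.

For $I\subset\{1,\dots,k\}$ let $\widehat K_I$ be the value of $\widehat K$ when $\xi_l^1$ is used for $l\in I$ and $\xi_l^0$ for $l\notin I$. On our event, Lemma~\ref{lem:bridge}(b) gives $\widehat K_\emptyset\ge c(L-2)^k$. If $l\in I$, then every child of $e_l$ except the first and the last is far from the endpoints of all children of the other links. Thus $\widehat K_I\le CL^{k-1}+1$ when $R$ is large in terms of $L$. Here $c$ and $C$ do not depend on $L$. So for large $L>k$, and then large $R$, we have on this event
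$$\sum_I(-1)^{|I|}\widehat K_I\ge1.$$
This is our second requirement on $L$. The alternating sum annihilates every function which omits one of the $k$ variables. It is therefore unchanged when $\widehat K$ is replaced by $h_j^\kappa f_{\mathbf e}$, and its second moment is at most $Cv_{\mathbf e}$. This proves (a).

(b) The load of $S_{j+1}$ is at most $\gamma b_j+kL\le\beta b_{j+1}$. Hence $\Omega_{j+1}$ occurs and $F_j(S_j)=V_{j+1}(S_{j+1})$. Under $\EE_{\mathbf e}$, the function $f_{\mathbf e}$ is orthogonal to every function which omits one of $\xi_{e_1},\dots,\xi_{e_k}$. Since $V^{(1)}_{j+1}$ has degree $k$, the only terms of first order which remain add up to $g\widehat K(e_1,\dots,e_k)$. They contribute $gh_j^\kappa v_{\mathbf e}$. By \eqref{eq:order}, the terms of higher order contribute $O(j^C\Lambda_j^2)$, which is $o(h_j^\kappa)$ by the choice of $\delta$. This is the first formula. The second follows from it, because by (P1) the conditional density of the variables of the group is $1-(F_j(S_j)-\EE_{\mathbf e}F_j(S_j))+O(\Lambda_j^2)$.
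\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dich}, Case $\kappa>1/2$]
By the choice of $\delta$, the sequence $s_j:=L^j\Lambda_j^2$ decreases geometrically. Under $\PP$, given $\cF_j$, $F_j=F_j(S_j)$ is a function of $L^j$ independent variables, each of which changes it by at most $C\Lambda_j$. The bounded differences inequality \cite{McD} gives
\begin{equation}\label{eq:mcd}
\EE\big[e^{p(F_j-\EE[F_j|\cF_j])}\,\big|\,\cF_j\big]\le e^{Cp^2s_j},\qquad p\in\RR,
\end{equation}
both for $\eps>0$ and in the limit. By Jensen's inequality, the $j$-th factor in \eqref{eq:aux} has conditional $p$-th moment at most $e^{Cp^2s_j}$ for $p>0$. In view of \eqref{eq:dom}, $e^{-H_\eps}$ is bounded in every $L^p(\PP)$. Hence the martingale $Z_j$ is bounded in $L^2(\PP)$, and $\nu_g=Z_\infty\PP$.

It also follows from \eqref{eq:mcd} that $F_j+\log\EE[e^{-F_j}|\cF_j]$ has $L^1(\PP)$-norm $O(s_j^{1/2})$, which is summable. On $\Omega_j\cap\Omega_{j+1}$ this variable equals $V_{j+1}(S_{j+1})-V_j(S_j)+o(h_j^2)$, by Lemmas~\ref{lem:U} and~\ref{lem:expand}. So $V_j(S_j)$ has a finite limit $\PP$-almost surely, and $Z_\infty>0$ by \eqref{eq:Z}. Thus $Q_g$ is equivalent to $\PP$.

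Suppose that $Q_g=Q_{g'}$, where $g,g'\ge0$. By \eqref{eq:Z}, the two corresponding functions $V_{j+1}(S_{j+1})$ differ on $\Omega_{j+1}$ by a constant plus $O(h_j^2)$, almost surely. The $\PP$-probability that the first group of level $j$ is short is bounded below, while $\PP(G_j(S_j))\to1$. So for large $j$, with positive probability this group is short and satisfies the assumption of Lemma~\ref{lem:test}(b). Multiply the difference by $f_{\mathbf e}$ and apply $\EE_{\mathbf e}$. We get $(g-g')v_{\mathbf e}=o(1)$, and hence $g=g'$ by Lemma~\ref{lem:test}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dich}, Case $\kappa\le1/2$]
Let $\Sigma_j$ be the sum of $v_{\mathbf e}$ over the groups of level $j$, and put
$$
\widehat g_j:=-\frac{1}{h_j^\kappa\,\Sigma_j}\sum_{\mathbf e}f_{\mathbf e},
$$
with $\widehat g_j:=0$ if $\Sigma_j=0$. These statistics do not depend on $g$. Since $\nu_g\le C\widetilde Q_g$, it suffices to prove that for every $g\ge0$
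\begin{equation}\label{eq:slln}
\frac1n\sum_{j=1}^n\widehat g_j\longrightarrow g\qquad\widetilde Q_g\text{-almost surely}.
\end{equation}

By Lemma~\ref{lem:dens} and \eqref{eq:slow}, the first $k$ children of an arbitrary link form a short group with probability bounded below. By \eqref{eq:tame} this remains true under $\widetilde Q_g$, conditionally on $\cF_{j-1}$ and on the children of all other links. The number of short groups thus dominates a binomial variable with mean of order $L^j$. Lemma~\ref{lem:test}(a) and the Borel--Cantelli lemma show that, almost surely, $\Sigma_j\ge cL^j$ for all large $j$.

Order the groups of level $j$. Let $\mathcal G_{\mathbf e}$ be generated by $\cF_j$ and the variables of the groups which precede $\mathbf e$, and put $m_{\mathbf e}:=\widetilde Q_g[f_{\mathbf e}\,|\,\mathcal G_{\mathbf e}]$. The assumption of Lemma~\ref{lem:test}(b) holds on $G_j(S_j)$, so
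$$
m_{\mathbf e}=-h_j^\kappa\big(gv_{\mathbf e}+o(1)\big)+O\big(\widetilde Q_g(G_j(S_j)^c\,|\,\mathcal G_{\mathbf e})\big).
$$
By Lemma~\ref{lem:load}, the sum over $\mathbf e$ of the last terms has negligible expectation on $\Omega_j$. Hence it tends to zero almost surely. As $h_j^\kappa L^j\ge1$, we conclude that $\widehat g_j-g-\Xi_j\to0$ almost surely, where
$$
\Xi_j:=-\frac{\mathbf 1_{\{\Sigma_j\ge cL^j\}}}{h_j^\kappa\,\Sigma_j}\sum_{\mathbf e}(f_{\mathbf e}-m_{\mathbf e}).
$$
The variable $\Sigma_j$ is $\cF_j$-measurable, and the terms of the last sum are bounded martingale differences. Therefore $\Xi_j$ is $\cF_{j+1}$-measurable, has conditional mean zero given $\cF_j$, and satisfies
$$\widetilde Q_g[\Xi_j^2]\lesssim h_j^{-2\kappa}L^{-j}=h_j^{1-2\kappa}\le1 .$$
The strong law of large numbers for martingales gives \eqref{eq:slln}.
\end{proof}

We close with two remarks.

\begin{remark}
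Finite interactions of lower order, attractive or repulsive, can be included. In the proof of Proposition~\ref{pr:counter} one may add an arbitrary real constant to each $a_m^{(1)}$ with $m<k$ before continuing the recursion. This adds a fixed multiple of $K^\eps_{m,j}$ to $V^{(1)}_{m,j}$, which is harmless because $h_j^{\kappa_m}\le h_j^\kappa$. Theorems~\ref{th:exist} and~\ref{th:dich} then hold with the same proofs. For $k=3$ this gives the model with a three-body repulsion and a two-body interaction of either sign, the analogue for $X$ of the one in \cite{Dup}.
\end{remark}

\begin{remark}\label{rem:jordan}
Criterion \eqref{eq:mult} agrees with \cite[Theorem~2]{LX} except in one boundary case. When $B$ is a $2\times2$ Jordan block and $\kappa_k=0$, that theorem asserts that $M_k\ne\emptyset$. For the processes satisfying \eqref{R}, however, Lemma~\ref{lem:dens} gives $u^k\asymp\rho^{-\theta}$ near the origin. This is not integrable, so there are no $k$-multiple points. None of our proofs depends on this boundary case.
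\end{remark}

\end{document}
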